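\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\msl}{\{\!\{}
\newcommand{\msr}{\}\!\}}
\newcommand{\tP}{\mathsf P}
\newcommand{\tC}{\mathsf C}
\newcommand{\tI}{\mathsf I}
\newcommand{\tF}{\mathsf F}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Hearing the Space Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small We find all the isospectralities between compact flat 3-orbifolds.
{\it Up to scale there are four continuous families of pairs, 23 further pairs, and one triple.}
We also solve the same problem for forms of each degree.}

\section{Introduction}

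Flat spaces have been a testing ground for spectral geometry ever since Milnor \cite{Mi} found two isospectral tori of dimension 16. In dimension 3 the basic result is Schiemann's \cite{Sch}:

\smallskip
{\it Two 3-dimensional lattices with the same $\theta$-function are isometric.}
\smallskip

Rossetti and Conway \cite{RC} passed from tori to all closed flat 3-manifolds, or {\it platycosms}. They proved that the only isospectral pair, up to scale, is the pair Tetra and Didi of \cite{DR} (see also \cite{Is}). The platycosms come from the 10 space groups that act freely, and the other 209 give flat orbifolds with singular points. Rossetti, Schueth and Weilandt \cite{RSW} constructed five isospectral pairs of these, but to our knowledge no classification has been given. We treat all 219 groups, with all their metrics.

\begin{theorem}\label{main}
Two non-isometric compact connected flat 3-orbifolds are isospectral if and only if they appear together in a row of Table~\ref{list}.
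\end{theorem}

\begin{table}[h]
\small
\begin{tabular}{lll|lll}
 & groups & lattice & & groups & lattice\\ \hline
$1^*$ & $C112,\ C121$ & $oC$, $b=2c$ & 15 & $P6,\ P321$ & $hP$, $2c=a$\\
$2^*$ & $I222,\ I2_12_12_1$ & $oI$ & 16 & $P6,\ P312$ & $hP$, $2c=\sqrt3a$\\
$3^*$ & $I23,\ I2_13$ & $tI$, $c=a$ & 17 & $P6_2,\ P3_121$ & $hP$, $2c=3a$\\
4 & $P4_222,\ P42_12$ & $tP$, $c=a$ & 18 & $P6_2,\ P3_112$ & $hP$, $2c=3\sqrt3a$\\
5 & $P4_122,\ P4_22_12$ & $tP$, $c=2a$ & $19^*$ & $Pba2,\ Pcc2$ & $oP$, $a=b=c$\\
6 & $P4,\ P222$ & $tP$, $c=a$ & $20^*$ & $Cmcm,\ Ccme$ & $oC$, $a=c=2b$\\
7 & $P4,\ P22_12$ & $tP$, $2c=a$ & $21^*$ & $Pcma,\ Pmca$ & $oP$, $a=b$\\
8 & $P4_2,\ P222_1$ & $tP$, $c=2a$ & $22^*$ & $Pnaa,\ Pbna$ & $oP$, $a=b$\\
9 & $P4_2,\ P2_12_12$ & $tP$, $c=a$ & $23^*$ & $Pbam,\ Pmmn$ & $oP$, $a=b=2c$\\
10 & $P4_1,\ P2_12_12_1$ & $tP$, $c=2a$ & $24^*$ & $P\bar4b2,\ P\bar4c2$ & $tP$, $c=a$\\
11 & $P4,\ C222$ & $tP$, $\sqrt2c=a$ & 25 & $P4_2/mcm,\ P4/mbm$ & $tP$, $c=a$\\
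12 & $P4_2,\ C222_1$ & $tP$, $c=\sqrt2a$ & 26 & $P4/ncc,\ P4_2/nbc$ & $tP$, $c=a$\\
13 & $I4,\ F222$ & $tI$, $c=\sqrt2a$ & $27^*$ & $P4/mbm,\ P4/nmm$ & $tP$, $2c=a$\\
14 & $I4,\ I222,\ I2_12_12_1$ & $tI$, $c=a$ & $28^*$ & $P4_2/mbc,\ P4_2/nmc$ & $tP$, $2c=a$
\end{tabular}
\medskip
\caption{The isospectral flat 3-orbifolds.}\label{list}
\end{table}

The names are those of the International Tables \cite{IT}, and mirror images count as isometric. The groups in a row have the same translation lattice. This is orthorhombic ($oP,oC,oI$) with cell edges $a,b,c$, tetragonal ($tP,tI$) with edges $a,a,c$, or hexagonal ($hP$) with edges $a,c$. The edges are arbitrary apart from the stated condition. In rows 11--13 the horizontal axes of the second group are the diagonals of the base of the cell. The standard names for the types in rows 1 and 20--22 are $P2,C2$; $Cmcm,Cmce$; $Pbam,Pbcm$; and $Pccn,Pbcn$.

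Rows 1, 2, 21 and 22 are the continuous families. Row 10 is Tetra and Didi, and rows 6 and 7 are among the examples of \cite{RSW}. Crystallographers know rows 2 and 3 as the pairs with the same point group and the same systematic absences.

The groups in each row are of different types. Moreover, the only three types that share rows in pairs are those of row 14. This gives:

\begin{corollary}
At most three non-isometric compact flat 3-orbifolds can share a spectrum, and up to scale this happens exactly once. Isospectral flat 3-orbifolds with isomorphic space groups are isometric. No platycosm other than Tetra and Didi is isospectral to another flat orbifold.
\end{corollary}

\begin{theorem}\label{forms}
On 3-forms the isospectralities are those of Table~\ref{list}. On 1-forms, and equally on 2-forms, they are the starred rows together with
$$\begin{array}{lll}
P3,\ P3_1; & P312,\ P3_112;\qquad P321,\ P3_121 & (\text{any } hP);\\
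P422,\ P4_22_12; & P4_2/ncm,\ P4/nbm;\qquad P4/mcc,\ P4_2/mbc & (tP,\ c=a);\\
P422,\ P4_12_12 & & (tP,\ c=2a).
\end{array}$$
\end{theorem}

Thus the starred rows are the ones isospectral in all degrees, and no two platycosms are isospectral on 1-forms. The tricosm $P3_1$ matches the singular orbifold $P3$ because a third-turn has trace zero, a mechanism used in \cite{MR} and \cite{G+}.

From \cite{RC} we take the idea of splitting the heat trace according to the dimensions of fixed spaces, but we do not use the theorem proved there. We work in the dual lattice, where a space group is described by characters, as in Fourier-space crystallography \cite{Me}. Congruences modulo 4 and 8 then dispose of most cases. Apart from Schiemann's theorem, our main input is the classical list of lattices, point groups and space groups. No machine computation is needed.

\section{Lattices and their $\theta$-functions}

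\subsection*{Series}
Our series $\sum c_\lambda q^\lambda$ have real exponents $\lambda\ge0$, only finitely many below any bound. The {\it order} of a series is its least exponent. Leading terms multiply, so non-zero factors can be cancelled. Congruences are coefficientwise. For $A>0$ and a sign $s=\pm1$ put
$$E_A=\sum_{x\text{ even}}q^{Ax^2},\qquad O_A=\sum_{x\text{ odd}}q^{Ax^2},\qquad X_A^s=E_A+sO_A,\qquad X_A=X_A^+,$$
where $x$ runs over $\Z$. Note that $E_A=X_{4A}$, and that $E_A\equiv1$ and $O_A\equiv0\pmod 2$.

\begin{lemma}\label{series}
{\rm(a)} The $X_A$ are linearly independent, and so are the $O_A$.

{\rm(b)} $X_A^\pm\equiv X_B^\pm\pmod4$ if and only if $A=B$, whatever the signs.

{\rm(c)} Modulo $8$, the product $O_AO_B$ is congruent neither to $0$ nor to $2O_{4B}$.
\end{lemma}
\begin{proof}
For (a) and (b), look at the least positive exponent and use $X_A^+-X_A^-=2O_A$. In (c) the product starts with $4q^{A+B}$, so the second congruence would need $A=3B$. But $q^{12B}$ has coefficient 4 in $O_{3B}O_B$ and does not occur in $O_{4B}$.
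\end{proof}

\subsection*{Roots and frames}
Let $L$ be a 3-dimensional lattice, and write $N(w)=(w,w)$ for the norm. Objects related by $\Aut L$ are called {\it equivalent}. The rotation group of $L$ is one of $1$, $2$, $222$, $32$, $422$, $622$, $432$. In particular, any two of its axes of the same order 3, 4 or 6 are equivalent.

A {\it root} is a primitive vector $r$ such that the reflection in $r^\perp$, or equivalently the half-turn about $r$, preserves $L$. It is {\it split} if $L=\Z r\oplus(L\cap r^\perp)$. Otherwise this sum has index 2 in $L$.

A {\it frame} consists of three perpendicular axes spanned by roots. After numbering the axes suitably, $L$ is the set of integer triples $(x,y,z)$, with norm $Ax^2+By^2+Cz^2$, subject to one of the conditions
$$\tP:\text{ none};\qquad \tC:\ x+y\text{ even};\qquad \tI:\ x+y+z\text{ even};\qquad \tF:\ x\equiv y\equiv z\ (2).$$
The letter is the centring of the lattice dual to $L$, and that lattice has cell edges $a,b,c$ with $(A,B,C)=(a^{-2},b^{-2},c^{-2})$. We always name $L$ after its dual in this way. The split roots of the frame are all three for $\tP$, the third for $\tC$, and none for $\tI$ or $\tF$.

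A lattice with a vertical 4-fold axis is $tP$ or $tI$, that is, of type $\tP$ or $\tI$ with $A=B$. Besides this {\it coordinate} frame it has a {\it diagonal} frame, of type $\tC$ or $\tF$ respectively. The horizontal roots of the diagonal frame have norm $2A$. Those of the coordinate frame have norm $A$ for $tP$ and $4A$ for $tI$.

\begin{lemma}\label{roots}
{\rm(a)} Two roots of equal norm are equivalent, unless they lie on axes $3$ and $2$ of a frame of type $\tC$ with $C=4B$.

{\rm(b)} Two frames with a common axis are related by an automorphism preserving it, unless it is a 4-fold axis and they are its coordinate and diagonal frames. Any two inequivalent frames can be put in this position by an automorphism.
\end{lemma}
\begin{proof}
(a) If the roots are not parallel, their reflections generate a dihedral group of order $2n$, with $n=2,3,4$ or $6$. For $n=3$ the reflections are conjugate. For $n=4$ or $6$ the plane of the roots meets $L$ in a square or hexagonal lattice, and the norms are in the ratio 2 or 3. For $n=2$ the roots belong to a frame. Exchanging their axes then preserves $L$, except in the stated case.

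(b) Frames correspond to subgroups $222$ of the rotation group. Inspect these subgroups in $222$, $422$, $622$ and $432$.
\end{proof}

\section{Space groups and their characters}

A compact connected flat 3-orbifold is $\R^3/\G$ for a space group $\G$. Isometry of orbifolds corresponds to conjugacy of groups by an isometry. Let $T$ be the translation lattice, $L$ its dual, and $G\subset\Aut L$ the point group. The conjugacy class of $G$ in $O(3)$ is one of the 32 crystal {\it classes}. As in \cite{RC}, $\G$ is {\it chiral} if it preserves orientation and {\it amphichiral} if not. We call the reflections in $G$ {\it mirrors}, whether they come from reflections or from glide reflections of $\G$.

For $g\in G$ choose an element $v\mapsto gv+b_g$ of $\G$. Put $L^g=L\cap\Fix g$ and
$$\chi_g(w)=e^{2\pi i(w,b_g)}\quad(w\in L^g),\qquad \theta_g=\sum_{w\in L^g}\chi_g(w)q^{N(w)}.$$
Multiplying, conjugating and squaring elements of $\G$ gives three rules:
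\begin{itemize}
\item[(R1)] $\chi_{gh}(w)=\chi_g(w)\chi_h(w)$ if $g$ and $h$ both fix $w$;
\item[(R2)] $\chi_{hgh^{-1}}(hw)=\chi_g(w)$;
\item[(R3)] $\chi_g(w+gw)=1$ for every $w\in L$, if $g^2=1$.
\end{itemize}
By (R3), mirrors and half-turns have characters with values $\pm1$. If the root is not split, (R3) also shows that the half-turn has trivial character. It shows too that the mirror has only one possible non-trivial character, since $(1+g)L$ then has index 2 in $L^g$. So {\it the character of a non-split mirror is a single sign, which $\theta_g$ determines}.

\subsection*{Axes}
Suppose the rotations of $G$ about some axis form a group of order $n>1$, and that a primitive vector $r$ on the axis has norm $U$. The {\it index} $k$ of the axis is the order of the character $g\mapsto\chi_g(r)$ of that group. By orthogonality of characters, the sum of $\theta_g$ over the non-trivial rotations about the axis is
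\begin{equation}\label{axis}
nX_{k^2U}-X_U.
\end{equation}
For $n=2$ this is $X_U^\pm$.

The chiral space groups, with mirror images identified, are the following 54 \cite{IT}:
{\small
$$\begin{array}{l}
P1;\quad P2,P2_1,C2;\quad P3,P3_1,R3;\quad P4,P4_2,P4_1,I4,I4_1;\quad P6,P6_3,P6_2,P6_1;\\
P222,P222_1,P2_12_12,P2_12_12_1,C222,C222_1,F222,I222,I2_12_12_1;\\
P312,P321,P3_112,P3_121,R32;\quad P622,P6_322,P6_222,P6_122;\\
P422,P4_222,P4_122,P42_12,P4_22_12,P4_12_12,I422,I4_122;\\
P23,P2_13,F23,I23,I2_13;\quad P432,P4_232,P4_132,F432,F4_132,I432,I4_132.
\end{array}$$}%
In a $P$ group the symbol $n_j$ denotes an axis of index $n/\gcd(n,j)$. In an $I$ or $F$ group $4_1$ has index 2 and the other axes have index 1. A 3-fold axis has index 1 unless the lattice is $hP$. We use the following consequence of the list.

\smallskip
{\it A chiral group is determined up to isometry by $L$, $G$ and the indices of its axes, except that these do not separate $I222$ from $I2_12_12_1$ or $I23$ from $I2_13$.}

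\subsection*{Amphichiral groups}
For these the characters suffice.

\begin{lemma}\label{chars}
Two amphichiral groups with the same $L$, the same $G$ and the same characters are conjugate by a translation.
\end{lemma}
\begin{proof}
Each of the 21 amphichiral point groups has generators $g_i$ for which the spaces $(\Fix g_i)^\perp$ are linearly independent. Indeed $\bar1,\bar4,\bar3$ are cyclic. The groups $2/m$, $\bar6$, $4/m$, $6/m$, $\bar42m$, $\bar3m$, $m\bar3$ are generated by a mirror and a rotation whose axis does not lie in the mirror. The other eleven are reflection groups.

Now $L^g$ is dual to the projection of $T$ on $\Fix g$. So equality of the characters of $g_i$ lets us choose $b_{g_i}-b'_{g_i}$ perpendicular to $\Fix g_i$. The map $v\mapsto g_iv+b_{g_i}-b'_{g_i}$ then fixes a translate of $\Fix g_i$. By independence these translates have a common point $p$. Translation by $p$ conjugates $\G'$ to $\G$.
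\end{proof}

Only the characters of these generators were used. We also note that a third-turn in an amphichiral group has trivial character. For $G$ contains $-1$ or a mirror preserving its axis, so that the character is real by (R2).

\subsection*{The mirrors of a frame}
Suppose $G$ contains at least two of the three mirrors of a frame. Write $\theta_i$ for the series of the mirror perpendicular to axis $i$, and $(A_1,A_2,A_3)=(A,B,C)$. The rules give the following, where $\{i,j,l\}=\{1,2,3\}$:
\begin{equation}\label{frame}
\begin{array}{ll}
\tP: & \theta_i=X_{A_j}^{s_{ij}}X_{A_l}^{s_{il}};\\[3pt]
\tC: & \theta_1=E_BX_C^s,\quad\theta_2=E_AX_C^t,\quad\theta_3=E_AE_B+\e O_AO_B;\\[3pt]
\tI: & \theta_i=E_{A_j}E_{A_l}+\e_iO_{A_j}O_{A_l};\\[3pt]
\tF: & \theta_i=X_{4A_j}^\e X_{4A_l}^\e.
\end{array}
\end{equation}
Here $s_{ij}$ is the value of the character of mirror $i$ on the root of axis $j$. For the non-split mirrors, (R3) gives the characters directly. For instance, on $(0,y,z)$ they are $s^z$, $\e_1^z$ and $\e^{(y+z)/2}$ in types $\tC$, $\tI$ and $\tF$. The $\tF$ mirrors share one sign by (R1), because their half-turns have trivial character.

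For mirror 3 of type $\tC$, (R2) gives $\chi(1,1,0)=\chi(1,-1,0)=\e$. Without a second mirror these two values may be opposite. In that case the terms with $x$ odd cancel, and
\begin{equation}\label{extra}
\theta_3=X_{4A}^-X_{4B}^-.
\end{equation}

By (R1), the half-turn about axis $l$ has sign $s_{il}s_{jl}$ in type $\tP$, and that about axis 3 has sign $st$ in type $\tC$.

In the names of \cite{IT}, a mirror with trivial character is $m$. In type $\tP$ it is $a$, $b$ or $c$ if its character is negative on that axis alone, and $n$ if it is negative on both of its axes. In type $\tC$, a negative $s$ or $t$ is written $c$, and a negative $\e$ is written $e$.

\section{What can be heard}\label{hear}

Define the {\it $d$-sum} $\Theta_d$ to be the sum of the $\theta_g$ with $\dim\Fix g=d$. Thus $\Theta_3$ is the $\theta$-function of $L$, $\Theta_2$ comes from the mirrors, and $\Theta_1$ comes from the axes. The heat trace is $|G|^{-1}\sum_d\Theta_d$, and it determines each $|G|^{-1}\Theta_d$ separately (see the Appendix). Since $\Theta_3$ has constant term 1, it determines $|G|$. The number $\Theta_0$ is $|G|$ minus the other three constant terms. Hence:

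\smallskip
{\it Two flat 3-orbifolds are isospectral if and only if they have the same $|G|$, $\Theta_3$, $\Theta_2$ and $\Theta_1$.}
\smallskip

By Schiemann's theorem we may therefore assume from now on that our two isospectral groups $\G,\G'$ have the same $L$. We may still conjugate either of them by $\Aut L$.

The constant terms count the mirrors and the rotations, so chirality is audible. The order and the number of mirrors, shown in brackets, separate all the amphichiral classes:
$$\begin{array}{rl@{\qquad}rl}
2: & \bar1\,(0),\ m\,(1) & 12: & 6/m\,(1),\ \bar3m\,(3),\ \bar6m2\,(4),\ 6mm\,(6)\\
4: & \bar4\,(0),\ 2/m\,(1),\ mm2\,(2) & 16: & 4/mmm\,(5)\\
6: & \bar3\,(0),\ \bar6\,(1),\ 3m\,(3) & 24: & m\bar3\,(3),\ \bar43m\,(6),\ 6/mmm\,(7)\\
8: & 4/m\,(1),\ \bar42m\,(2),\ mmm\,(3),\ 4mm\,(4) & 48: & m\bar3m\,(9).
\end{array}$$
The chiral classes of equal order are $4$ and $222$, $6$ and $32$, and $622$ and $23$. No lattice admits both of the last two. So {\it the class is audible, except possibly for $4$ against $222$ and $6$ against $32$.}

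It remains to solve the equations $\Theta_1=\Theta_1'$ and $\Theta_2=\Theta_2'$. Every solution is an isospectrality, so this proves both directions of Theorem~\ref{main}.

\section{The chiral groups}\label{chiral}

Here only $\Theta_1$ matters. We use (\ref{axis}) and Lemma~\ref{series}(a) throughout, and write $\msl\dots\msr$ for multisets.

\subsection*{Groups of the same class}
Consider first the classes $1$, $3$, $4$, $6$, $622$, $23$, $432$, together with $32$ on lattices other than $hP$ and $422$ on $tI$. Here $G$ is unique up to equivalence, and at most one conjugacy class of axes can have index greater than 1. That index is therefore audible, and we obtain only row 3.

{\it Class $2$.} The 1-sum $X_U^\pm$ gives the norm of the root and its sign. So the groups are isometric unless the roots are inequivalent. By Lemma~\ref{roots}(a) this happens only for type $\tC$ with $C=4B$. The sign is then $+$, since one root is not split. This is row 1.

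{\it Class $222$.} Fix $U$, and add up the coefficients in $\Theta_1$ of all the $X_V$ for which $V/U$ is an integral power of 4. The result counts the axes whose roots have such a norm $V$. This count distinguishes frames with root norms $U,U,W$ and $2U,2U,W$. So by Lemma~\ref{roots}(b) we may take the frames to be the same.

In type $\tP$ we have $\Theta_1=\sum(E_{A_i}\pm O_{A_i})$, so we hear how many axes of each norm have index 2. Permuting axes of equal norm preserves $L$, so the indices may be assumed to agree. In type $\tC$ only axis 3 can have index 2, and in types $\tI$ and $\tF$ none can. We obtain only row 2.

{\it Class $32$ on $hP$.} Let the vertical axis have norm $C=c^{-2}$ and index $k\in\{1,3\}$. The half-turn axes are not split. Their norm $U$ is $4/a^2$ for $P321$ and $P3_121$, and $4/(3a^2)$ for $P312$ and $P3_112$. We hear $\msl k^2C,U\msr$. A crosswise match would give $U'/U=(k/k')^2$, and this is never $3^{\pm1}$. So there are no pairs.

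{\it Class $422$ on $tP$.} Let the vertical axis have index $k\in\{1,2,4\}$, and the two coordinate axes index $k_1\in\{1,2\}$. We hear
\begin{equation}\label{422}
\msl k^2C,\ k_1^2A\msr .
\end{equation}
If the indices differ, we may take $k_1=1$ and $k_1'=2$, and then $k=2k'$ and $A=k'^2C$. The values $k'=1,2$ give rows 4 and 5.

\subsection*{Groups of different classes}
For $4$ against $222$, every frame contains a 4-fold axis of $L$, so we may assume it contains the axis of the first group. Let this axis have root norm $W$ and index $k$ in the first group. Let the frame have root norms $U,U,W$ and indices $k_1\le k_2$ and $k_3$. Equality of the 1-sums says
$$\msl k^2W,\ k^2W,\ U\msr=\msl k_1^2U,\ k_2^2U,\ k_3^2W\msr.$$
If $k_1=1$, this means $k=k_3$ and $k^2W=k_2^2U$. If $k_1=k_2=2$, it means $k=2k_3$ and $U=k_3^2W$.

In type $\tP$, where $U/W=c^2/a^2$, the solutions $(k;k_1,k_2,k_3)$ are
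$$(1;1,1,1),\quad(1;1,2,1),\quad(2;1,1,2),\quad(2;1,2,2),\quad(2;2,2,1),\quad(4;2,2,2),$$
with $c/a=1,\frac12,2,1,1,2$. The fourth and fifth are equivalent, and we obtain rows 6--10.

In type $\tC$ we have $k_1=k_2=1$ and $2A=k^2C$, with $k=k_3=1$ or $2$. These are rows 11 and 12. In types $\tF$ and $\tI$ all indices are 1, and $U=W$ reads $2A=4C$ or $4A=4C$. These are rows 13 and 14.

For $6$ against $32$ the lattice is $hP$, and the equation is $2X_{k^2C}=X_{k'^2C}+X_U$. So $k=k'\in\{1,3\}$ and $U=k^2C$. The two values of $U$ give rows 15--18.

\section{At most one mirror}

The classes $\bar1$, $\bar4$ and $\bar3$ are generated by an element that fixes no non-zero vector, and $G$ is unique up to equivalence. By Lemma~\ref{chars} the lattice determines the group.

For the other amphichiral classes we need to know that a single mirror can be heard. The next lemma includes the case of the amphicosms of \cite{RC}.

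\begin{lemma}\label{mirror}
If mirrors $g\in G$ and $g'\in G'$ have $\theta_g=\theta_{g'}$, then some automorphism of $L$ takes $g$ to $g'$ and $\chi_g$ to $\chi_{g'}$.
\end{lemma}
\begin{proof}
Suppose first that the roots $r,r'$ are inequivalent. Then $g$ and $g'$ generate a dihedral group of order $2n$, with $n=2,4$ or $6$. This group contains the half-turn about the line common to the two mirrors. Let $W$ be the norm of a primitive vector on that line. Let $U$ and $U'$ be the norms of the primitive vectors perpendicular to it in $L^g$ and $L^{g'}$.

The vectors $\pm w$ have the same character, so we may ignore characters modulo 4. The vectors of $L^g$ off its two lines of symmetry come in fours. Hence
$$X_U+X_W-1\equiv\theta_g=\theta_{g'}\equiv X_{U'}+X_W-1\pmod 4,$$
and $U=U'$. If $n$ were 4 or 6, then $U$ and $U'$ would be in the ratio 2 or 3. So $n=2$, and $N(r')=U=U'=N(r)$.

By Lemma~\ref{roots}(a) we may assume that $g$ and $g'$ are mirrors 3 and 2 of a frame of type $\tC$ with $C=4B$. Then
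$$\theta_{g'}=E_AX_{4B}^t=E_AE_B+(t-1)E_AO_{4B}.$$
If $\theta_g$ is as in (\ref{frame}), we get $\e O_AO_B=(t-1)E_AO_{4B}$, contrary to Lemma~\ref{series}(c). If it is as in (\ref{extra}), we get $E_AX^t_{4B}=X^-_{4A}X^-_{4B}$. For $t=-$ this fails after cancelling $X^-_{4B}$. For $t=+$ it fails because only the right side has a negative coefficient.

So we may take $g=g'$. If the root is not split, or if either character is trivial, then $\theta_g$ determines the character. Otherwise put $D=L^g$. The kernels of the two characters are $2D\cup(v+2D)$ and $2D\cup(v'+2D)$. They have the same $\theta$-function, so shortest vectors $v,v'$ in these cosets have equal norms. Shortest vectors in two distinct non-zero cosets of $2D$ form a basis of $D$ \cite[Lecture 1]{Co}. Thus, if the cosets differ, exchanging $v$ and $v'$ is an isometry of $D$. It extends to $L$ because the root is split.
\end{proof}

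With Lemma~\ref{chars}, this shows that class $m$ has no isospectral pairs.

In the classes $2/m$, $\bar6$, $4/m$ and $6/m$ we may likewise assume that the unique mirror and its character agree. Then $G=G'$ is generated by the mirror and a rotation about its normal. The character of this rotation is real by (R2). It is therefore determined by the index, which we hear in $\Theta_1$. Again there are no pairs.

\section{The class $mm2$}

The 1-sum gives the norm $W$ and the sign of the half-turn axis. By Lemma~\ref{roots} there are three cases. Primes will mark the data of $\G'$. We say that a sign {\it changes} if it differs between $\G$ and $\G'$. A {\it swap} is an exchange of two axes that preserves $L$, so groups related by a swap are isometric.

\subsection*{The same axis and the same frame}
In type $\tP$, with the half-turn about axis 3, write
$$\Theta_2=YX_C^s+ZX_C^t,\qquad Y=X_B^\pm,\quad Z=X_A^\pm.$$
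The product $st$ is audible. Each of $Y-Y'$ and $Z-Z'$ is zero or has leading coefficient $\pm4$.

If $s$ and $t$ do not change, then $(Y-Y')X_C^s=(Z'-Z)X_C^t$. Either nothing changes, or $A=B$, $Y=Z'$, $Z=Y'$ and $s=t$, which is a swap.

If they both change, then
$$(Y-Y'+Z-Z')E_C+\big(s(Y+Y')+t(Z+Z')\big)O_C=0.$$
For $s=t$ the second term starts with $8sq^C$. This forces $A=B=C$, $Y=Z=X_A^{-s}$ and $Y'=Z'=X_A^s$, which is row 19.

For $s=-t$ the second term is divisible by 8, and hence so is $Y-Y'+Z-Z'$. One possibility is that $Y=Y'$ and $Z=Z'$, and the equation then gives $Y=Z$. The other is that both change and $A=B$. Then the second term vanishes, so $Y=Z'$ and $Z=Y'$. Either way we have a swap.

The other types are quicker.
\begin{itemize}
\item In type $\tC$ with mirrors 1 and 2, the signs $s,t$ change together. This needs $sE_B+tE_A=0$, a swap.
\item In type $\tC$ with mirrors 1 and 3, we have $(s-s')E_BO_C+(\e-\e')O_AO_B=0$. The leading coefficients would be $\pm4$ and $\pm8$, so nothing changes.
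\item In type $\tI$, we have $(\e_1-\e_1')O_B+(\e_2-\e_2')O_A=0$, and any change is a swap.
\item In type $\tF$, the 2-sum has a negative coefficient exactly when $\e=-$.
\end{itemize}

\subsection*{The same axis and different frames}
The axis is now a 4-fold axis of $L$, and the horizontal roots of the two frames have norms $U$ and $2U$. For $tP$ the two 2-sums are
$$X_U^\rho X_W^s+X_U^\sigma X_W^t\qquad\text{and}\qquad X_{2U}X_W^{s'}+X_{2U}X_W^{t'},\qquad st=s't'.$$
For $tI$ they have the same form modulo 8, with $\rho=\sigma=s=t=\e$ and $s'=t'=+$. This is because the extra term $(\e_1+\e_2)O_AO_C$ is divisible by 8.

Expand each product as $f_1f_2=f_1+f_2-1+(f_1-1)(f_2-1)$. In each sum the last terms of the two products cancel modulo 8. Also $X_W^s+X_W^t\equiv X_W^{s'}+X_W^{t'}\pmod 8$. We are left with
$$X_U^\rho+X_U^\sigma\equiv2X_{2U}\pmod 8.$$
The left side is $2X_U^\pm$ or $2X_{4U}$, so this contradicts Lemma~\ref{series}(b).

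\subsection*{Inequivalent axes}
The half-turns of $\G$ and $\G'$ are now about axes 3 and 2 of a frame of type $\tC$ with $C=4B$. Both have sign $+$. Axis 2 is not a 4-fold axis, since a quarter-turn about it would take a split root to a non-split one. So we may assume that $\G'$ has this frame, and
$$\Theta_2'=E_BX_C^{s'}+E_AE_B+\e O_AO_B.$$
If $\G$ has the same frame, then $\Theta_2=(E_A+E_B)X_C^s$. Since $X_C^s=E_B+(s-1)O_{4B}$, we get
$$\e O_AO_B=\big((s-1)E_A+(s-s')E_B\big)O_{4B},$$
contrary to Lemma~\ref{series}(c).

Otherwise $A=B$, which we scale to 1, and $\Theta_2=(X_2^\rho+X_2^\sigma)X_4^s$. Comparing coefficients of $q^2$ gives $\rho+\sigma=2\e$. Comparing those of $q^6$ gives $\rho+\sigma=0$. So this case is impossible too.

\section{The class $mmm$}

The rotation subgroups have class $222$ and the same 1-sum. By Section~\ref{chiral} we may assume that the frames and the indices of the three axes agree.

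\subsection*{The centred cases}
In type $\tF$ the sign is audible as before.

In type $\tI$ the terms $\e_iO_{A_j}O_{A_l}$ whose signs change must sum to zero. Two such terms cancel only for a swap. If there are three, two must have the same order and opposite signs. Those two then cancel completely and leave the third, a contradiction.

In type $\tC$ the signs $s,t$ change together. If they change and $\e$ does not, we have a swap, and $\e$ cannot change alone. If all three change, then
$$\e O_AO_B+(sE_B+tE_A)O_C=0,$$
and we may suppose $A\le B$. After division by its leading term, the first summand starts $1+(\text{const})q^{8A}$, with a non-zero constant.

If $s=t$, the second summand, similarly divided, has a term $q^{4A}$, which is impossible. So $s=-t$ and $A<B$. Comparing leading terms gives $\e=s$ and $B=C+3A$. The second summand, so divided, is now
$$(1+q^{8C}+\cdots)(1+q^{12A}-q^{8A+4C}+\cdots).$$
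The second factor has no positive exponent as small as $8A$. Hence $C=A$ and $B=4A$. The equation then holds, because $E_A-E_{4A}=O_{4A}$. This is row 20.

\subsection*{The primitive case}
Since $s_{il}s_{jl}$ does not change, the two signs on axis $l$ change together. We then say that axis $l$ changes. It is convenient to draw an arrow $i\to j$ when $s_{ij}=-$.

\medskip\noindent{\it One axis changes,} say axis 3. Then $s_{13}X_B^{s_{12}}+s_{23}X_A^{s_{21}}=0$. So $A=B$, $s_{12}=s_{21}$ and $s_{13}=-s_{23}$. If $s_{31}=s_{32}$ this is a swap. If not, we get row 21 for $s_{12}=+$ and row 22 for $s_{12}=-$.

\medskip\noindent{\it Two axes change,} say 1 and 2, with $A\le B$. Writing $\sigma=s_{23}$ and $\tau=s_{13}$, we have
$$O_A(s_{21}X_C^\sigma+s_{31}E_B)+O_B(s_{12}X_C^\tau+s_{32}E_A)=0.$$

Suppose $A=B$. If $s_{31}=-s_{32}$, then $s_{21}=-s_{12}$ and $\sigma=\tau$, a swap. Otherwise, exchanging $\G$ and $\G'$ if necessary, we have $s_{31}=s_{32}=+$. Then $s_{12}=s_{21}=-$ and $X_C^\sigma+X_C^\tau=2E_A$. One solution is $\sigma=\tau=+$ with $C=4A$, which is row 23. The other is $\sigma=-\tau$ with $C=A$. In that case the lattice is cubic, and both diagrams consist of a double arrow with one arrow leading out of it. So the groups are isometric.

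Suppose $A<B$. The coefficient of $q^A$ gives $s_{31}=-s_{21}$, so that
$$O_A(X_C^\sigma-E_B)=\pm O_B(X_C^\tau+\eta E_A),\qquad\eta=s_{12}s_{32}.$$
Neither side vanishes, for both would and then $4A=C=4B$. The left side has order $A+\min(C,4B)$.

If $\eta=+$, the right side has order $B$, so $C=B-A$. Divided by their leading terms, the two sides become
$$1+q^{8A}+\sigma q^{3C}+\cdots\qquad\text{and}\qquad1+q^{4A}+\tau q^C+\cdots.$$
On each side the omitted exponents exceed the smaller of the two shown. So the two terms shown on the right must cancel, giving $C=4A$ and $\tau=-$. But then $X_C^-+E_A=2X_{16A}$, and $q^{8A}$ occurs on the left only.

If $\eta=-$, the right side has order $B+\min(C,4A)$. This forces $C=4A+\delta$, where $\delta=B-A$. The divided sides are
$$(1+q^{8A}+q^{24A}+\cdots)(1-\sigma q^{3\delta}+\cdots)\quad\text{and}\quad(1+q^{8B}+\cdots)(1-\tau q^\delta+q^{12A}+\cdots).$$
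Comparing the least positive exponents gives $\delta=8A$. But then $q^{12A}$ occurs on the right only.

\medskip\noindent{\it All three axes change.} Take $A\le B\le C$. The equation is $Q_1+Q_2+Q_3=0$, where
$$Q_1=O_A(s_{31}E_B+s_{21}E_C),\quad Q_2=O_B(s_{32}E_A+s_{12}E_C),\quad Q_3=O_C(s_{23}E_A+s_{13}E_B).$$

If $A=B=C$, the six signs sum to zero. So $\G$ has three arrows and $\G'$ has the other three. There are four diagrams with three arrows: the cyclic triangle, the transitive triangle, and a double arrow with one arrow leading in or out. Each is isomorphic to its complement, so the groups are isometric.

If $A=B<C$, the equation is $O_A(\alpha E_A+\beta E_C)+\gamma O_CE_A=0$, where
$$\alpha=s_{31}+s_{32},\qquad\beta=s_{21}+s_{12},\qquad\gamma=s_{23}+s_{13}.$$
The coefficient of $q^A$ gives $\beta=-\alpha$, so the first term is divisible by 8. Hence $\gamma=0$, and then $\alpha=\beta=0$. This is a swap of axes 1 and 2.

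If $A<B$, the coefficient of $q^A$ gives $s_{31}=-s_{21}$. So $Q_1$ is zero or has order $A+4B$. Now $Q_2$ has the smaller order $B$ or $B+4A$, and $Q_3$, whose order is $C$ or $C+4A$, must match it. If $B=C$, then $Q_1=0$ and $Q_2=-Q_3$, which is a swap of axes 2 and 3. Otherwise $C=B+4A$, and
$$O_B(E_A-E_C)-O_C(E_A+E_B)=\pm O_A(E_B-E_C).$$
The two sides have orders $B+8A$ and $A+4B$. So $(A,B,C)=(3,7,19)$ up to scale, and then $q^{47}$ occurs on the left only.

\section{The remaining classes}\label{rest}

In each case it is enough, by Lemma~\ref{chars}, to compare the characters of the generators.

\subsection*{Conjugate mirrors}
In the classes $m\bar3$, $\bar43m$, $3m$, $\bar3m$ and $\bar42m$ all the mirrors are conjugate in $G$. So $\Theta_2$ is a known multiple of one $\theta_g$, and Lemma~\ref{mirror} applies. The same holds for the three vertical mirrors of $\bar6m2$. Indeed the character of its horizontal mirror is invariant under a third-turn, hence trivial, and that term can be subtracted.

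For $m\bar3$ and $\bar43m$, the group $G$ is the only one of its class in $\Aut L$. Lemma~\ref{mirror} lets us match the characters of the mirrors, and third-turns have trivial character. So there are no pairs.

For the other four classes, make the principal axes agree. There are then two possible sets of vertical mirrors, and their roots have different norms. So $G=G'$ by Lemma~\ref{mirror}. For $3m$, $\bar3m$ and $\bar6m2$ these roots lie in a hexagonal plane lattice and are not split. The mirror characters therefore agree, and the half-turns of $\bar3m$ have trivial character. Again there are no pairs.

For $\bar42m$ the vertical half-turn has trivial character, by (R1) and (R2). So $\Theta_1$ gives the character of the horizontal half-turns. The mirror characters also agree unless the roots are split. In that case the lattice is $tP$, the half-turns are not split, and $\theta_g=X_A^\rho X_C^s$. Neither sign can change alone. If both change, then $\rho O_AE_C+sE_AO_C=0$, that is, $A=C$ and $\rho=-s$. This is row 24.

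\subsection*{The classes $6mm$ and $6/mmm$}
A horizontal mirror has trivial character, as above. The vertical mirrors are not split, and contribute $3X_UX_C^s+3X_{3U}X_C^t$, where $U$ is the least horizontal norm. A change would give $(s-s')X_U+(t-t')X_{3U}=0$. So there are no pairs.

\subsection*{The classes $4mm$ and $4/mmm$}
On $tI$, the diagonal mirrors and the horizontal mirror, if there is one, belong to a frame of type $\tF$. They therefore have a common sign $t$. At $(0,0,2)$ a diagonal mirror has character $t$ and a vertical coordinate mirror has character 1. So the quarter-turn has character $t$ there. All other axes have index 1, so $\Theta_1$ gives $t$. Then $\Theta_2$ gives the one remaining sign, and there are no pairs.

On $tP$ the 2-sum is $2S$ for $4mm$ and $(X_A^u)^2+2S$ for $4/mmm$, where
$$S=X_A^\rho X_C^s+X_{2A}X_C^t.$$
The quarter-turn has sign $st$. In $4/mmm$ the horizontal coordinate axes have sign $u\rho$. In the name of the group, $u=+,-$ is written $m,n$. Next $(\rho,s)=(+,+),(-,+),(+,-),(-,-)$ is written $m,b,c,n$, and finally $t=+,-$ is written $m,c$.

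For $4mm$ we hear $st$, and $\rho$ cannot change alone. If $s$ and $t$ change, then
$$(\rho-\rho')O_AE_C+\big(s(X_A^\rho+X_A^{\rho'})+2tX_{2A}\big)O_C=0.$$
The second term is divisible by 8, so $\rho=\rho'$. But then $sX_A^\rho+tX_{2A}=0$, which is false. So {\it $S$ and $st$ together determine $\rho$, $s$ and $t$}, and $4mm$ has no pairs.

For $4/mmm$, suppose first that $A=C$, and scale this to 1. The coefficients of $q$, $q^2$ and $q^3$ in $\Theta_2$ are
$$4(u+\rho+s+t),\qquad8+8\rho s,\qquad8t.$$
So the only distinct groups with equal 2-sums are
\begin{equation}\label{cube}
(u,\rho,s,t)=(u,+,-,t)\quad\text{and}\quad(u,-,+,t).
\end{equation}
Their pairs $(st,u\rho)$ are $(-t,u)$ and $(t,-u)$. By (\ref{422}) the 1-sums agree exactly when $u=t$. This gives rows 25 and 26.

Now let $A\ne C$. Here $k$ and $k_1$ are 1 or 2, so (\ref{422}) shows that $st$ and $u\rho$ do not change. If $u$ does not change, then $S=S'$ and nothing changes. If just $u$ and $\rho$ change, the equation is $uE_A+\rho X_C^s=0$. So $\rho=-u$, $s=+$ and $C=4A$, and the two values of $t$ give rows 27 and 28.

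If all four signs change, then
$$O_A(uE_A+\rho E_C)+O_C(sE_A+tX_{2A})=0.$$
The first term has order $A$ or $A+4\min(A,C)$, and the second has order $C$ or $C+2A$. Hence $C/A$ is $5$, $3$ or $\frac13$, and we can scale $A$ and $C$ to be odd integers. All exponents of the first term are then congruent modulo 4. But the second term is the sum of the non-zero series $tO_CO_{2A}$ and $O_C(sE_A+tE_{2A})$. Their exponents are congruent to $C+2$ and $C$ respectively, a contradiction.

\subsection*{The class $m\bar3m$}
On the primitive cubic lattice with $A=1$ we have $\Theta_2=3(X_1^u)^2+6X_2X_1^t$. The coefficient of $q^3$ gives $t$, and $u$ follows.

The other two cubic lattices are $tI$ about any 4-fold axis. As above, $\Theta_1$ gives the sign of the three mirrors perpendicular to the 4-fold axes. Then $\Theta_2$ gives the sign of the other six. So there are no pairs, and Theorem~\ref{main} is proved.

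\section{Forms}

On $p$-forms each $\theta_g$ is weighted by the trace of $g$ on $\bigwedge^p\R^3$. For $p=1,2,3$ this is $\tr g$, $\det g\cdot\tr g$ and $\det g$. Since $\det g$ depends only on $\dim\Fix g$, degrees $p$ and $3-p$ have the same isospectralities. So it is enough to take $p=1$.

Let $\Theta_d^*$ be the weighted $d$-sum. We have $\Theta_3^*=3\Theta_3$ and $\Theta_2^*=\Theta_2$. So we hear $|G|$, $L$, $\Theta_2$, $\Theta_1^*$ and $\Theta_0^*$.

The class is now always audible. If there are mirrors, use the table of Section~\ref{hear}. The constant $\Theta_0^*$ is $-3,-2,-3$ for $\bar1,\bar4,\bar3$, and is zero for chiral groups. The multiplicity $\dim\Fix G$ of the eigenvalue 0 separates $4$ from $222$ and $6$ from $32$. Since $\Theta_0^*$ depends only on the class, it remains to compare $\Theta_1^*$ with $\Theta_1$.

Rotations of orders $2,3,4,6$ have traces $-1,0,1,2$. An axis of norm $W$, order $n$ and index $k$ therefore contributes the following to $\Theta_1^*$.
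\begin{itemize}
\item For $n=2$, the negative of its contribution to $\Theta_1$.
\item For $n=3$, nothing.
\item For $n=4$, the series $X_W-4R_k$, where $R_1=0$, $R_2=O_W$ and $R_4=O_{4W}$.
\item For $n=6$, a series whose coefficients of $q^W$ and $q^{4W}$ are $(6,6)$, $(-6,6)$, $(-6,-6)$, $(6,-6)$ for $k=1,2,3,6$.
\end{itemize}

Given $L$ and the class, $\Theta_1^*$ and $\Theta_1$ therefore determine each other in two situations. In the first, every axis has order 2, or has order 3 and index necessarily 1. In the second, $G$ is unique up to equivalence, and only one conjugacy class of axes, of order 4 or 6, can have index greater than 1. In both situations we get the same pairs as for functions, namely rows 1--3 and 19--24.

This leaves the classes $3$ and $32$ on $hP$, and $422$ and $4/mmm$ on $tP$. On $hP$ we hear the norm of the horizontal axes, if there are any, but not the vertical index. This gives the first line of Theorem~\ref{forms}.

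On $tP$, with indices $k,k_1$ as in (\ref{422}), the part of $\Theta_1^*$ that can vary is
$$-4R_k+4(k_1-1)O_A,\qquad\text{where } W=C.$$
If the indices of $\G$ and $\G'$ agree, isospectrality on 1-forms is equivalent to isospectrality on functions, and we get rows 27 and 28.

If they differ, Lemma~\ref{series}(a) lets us assume that $k=k_1=1$, $k_1'=2$ and $R_{k'}=O_A$. So either $k'=2$ and $c=a$, or $k'=4$ and $c=2a$. For $422$ these are the two pairs involving $P422$. For $4/mmm$ only $k'=2$ is possible, and the groups are those of (\ref{cube}) with $u=-t$. They are $P4_2/ncm,\ P4/nbm$ and $P4/mcc,\ P4_2/mbc$. This proves Theorem~\ref{forms}.

\section*{Appendix: Separating the heat trace}

The material here is known \cite{Su,MR,RC,RSW}. We include it to show that freeness of the action plays no part.

The eigenforms of the torus $\R^3/T$ are spanned by the products of a constant form with $e^{2\pi i(w,v)}$, for $w\in L$. The eigenvalue is $4\pi^2N(w)$. Those of the orbifold are obtained by averaging over $G$. An element $g$ contributes to the trace of this projection only at the $w$ that it fixes. Writing $\tr_pg$ for the trace of $g$ on $\bigwedge^p\R^3$, the heat trace on $p$-forms is therefore
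$$\frac1{|G|}\sum_{g\in G}\tr_p(g)\,\theta_g(e^{-4\pi^2t}).$$

Let $d=\dim\Fix g$, and let $T_g$ and $b_g^+$ be the projections of $T$ and $b_g$ on $\Fix g$. The lattice $T_g$ is dual to $L^g$, so Poisson summation gives
$$\theta_g(e^{-4\pi^2t})=\frac{\operatorname{vol}(T_g)}{(4\pi t)^{d/2}}\sum_{v\in T_g}e^{-N(v+b_g^+)/4t}.$$

The heat trace is thus a convergent sum of terms $c_{d,\beta}\,t^{-d/2}e^{-\beta/t}$, with finitely many $\beta$ below any bound. As $t\to0$, such a sum is asymptotic to its non-zero term with least $\beta$ and, among those, greatest $d$. Applied to the difference of two heat traces, this shows that the coefficients $c_{d,\beta}$ are uniquely determined. Collecting the terms with a given $d$ recovers the $d$-sum divided by $|G|$.

\end{document}
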